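\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}

\begin{document}
\title{On superselection rules for shallow circuits\\ with one round of measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the preparation of states by a shallow circuit, an arbitrary Clifford circuit, one round of measurements, and a shallow correction that may depend on the outcomes in any way. Gates may couple arbitrary pairs of qubits, so neither light cones nor area laws constrain the output. We prove that such protocols obey a superselection rule: they cannot superpose two states between which no shallow circuit has an appreciable matrix element. The stability of anyonic charges under locality preserving maps supplies such pairs. It follows that the superposition of a toric code ground state with a product state on $n$ qubits requires $e^{\Omega(n)}$ ancillas at constant depth, and depth $\Theta(\log n)$ with polynomially many ancillas, although two rounds prepare it in constant depth. In particular, we obtain an explicit state outside the class shallow--Clifford--shallow, with clean ancillas, on the second level of the magic hierarchy. For quasi-local corrections we also apply the rule to ground states of string-net models.
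\end{abstract}

\section{Introduction}

A basic measure of the entanglement in a many-body state is the depth of a circuit that prepares it from a product state. For unitary circuits, lower bounds come from light cones. A ground state of the toric code~\cite{Kitaev}, for example, requires linear depth if the gates are geometrically local~\cite{BHV,Haah}, and logarithmic depth if they are not~\cite{AT}.

Measurements change this picture, since their outcomes can be processed globally and used to choose later gates. One round of measurements prepares the toric code, and several rounds prepare many non-abelian states~\cite{PSC,TVVshort,TVV,BKKK}. With arbitrary connectivity one round implements any Clifford circuit in constant depth~\cite{RBB,BFLN}. With more rounds and exponentially many ancillas one obtains every state~\cite{ZNS} and every unitary~\cite{Cao}. Much less is known about limitations. There are structural results for particular families of protocols and tensor network states~\cite{SV,LML,ST}, but we know of no lower bound for a general one-round protocol with arbitrary connectivity.

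A closely related model is Parham's \emph{magic hierarchy}~\cite{Parham}, in which constant-depth circuits alternate with Clifford circuits of any size. Its first level has two blocks. Explicit states that cannot be prepared by a Clifford circuit followed by a shallow one were found in~\cite{Parham,KGP,WL}, see also~\cite{ZKBV}, and Li found states that escape both orders of the two blocks~\cite{Li}. Sufficiently high levels cannot be treated without new lower bounds for classical circuits~\cite{Parham}. To our knowledge the problem has been open already on the second level, where there are three blocks.

In this paper we give an explicit state that cannot be prepared by a shallow circuit, followed by a Clifford circuit, followed by a shallow circuit. This remains true if one measures before the last block and lets that block be an arbitrary function of the outcomes. The same state is easily prepared in the opposite order, Clifford--shallow--Clifford, and with two rounds of measurements. We do not prove a lower bound for that opposite order. We also require that ancillas on which the last block acts are returned to their initial state. All other ancillas are unrestricted.

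Our overlap estimates are related to the work of Cha, Naaijkens and Nachtergaele on the stability of charges~\cite{CNN}. They conjugate charges and their transporters by a quasi-local dynamics, control the result by locality estimates for extended regions, and recover fusion and braiding from the commutation of transporters placed far apart. The charge content is therefore unchanged by the dynamics. At first sight such stability is of no use here, because a Clifford circuit or a measurement does create charges from a product state.

The way around this is to apply stability to \emph{pairs of branches} of the protocol. The state before the measurement is the unique ground state of a Hamiltonian whose terms are short sums of Pauli operators. A Pauli operator takes one outcome to another and acts as a product unitary on the unmeasured qubits. Seen from the output, it is a shallow circuit, however complicated the Clifford block and the classical processing may be. A quantitative form of stability says that such a circuit has exponentially small matrix elements between states with different charge content. If the output were a superposition of two such states, each component would separately give a ground state of the Hamiltonian, contradicting uniqueness. Thus one round can create charges, but it cannot leave their presence undecided.

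Two ingredients have well known ancestors. The Chebyshev filter in Section~\ref{sec:rule} is the one used to exclude macroscopic superpositions in gapped ground states~\cite{KAAV} and shallow circuits~\cite{EH}. The argument with crossing strings in Section~\ref{sec:stability} follows the ideas of~\cite{Haah,AT}, and exponentially small overlaps between anyonic and short-range entangled states were obtained in~\cite{LLY}. What is new is the passage of these estimates through the Clifford block and the feedforward.

If the last block is quasi-local on a torus, the rule also applies inside the ground state space of a string-net model. Here we show that the quantum dimension of the flux through a cycle is superselected. For exact locality preserving logical gates, the action on fluxes was analyzed in~\cite{BBKPPS}. We need a version that holds for all matrix elements, including very small ones. As a consequence the Lagrangian subgroup condition, shown to be sufficient for one-round preparation in~\cite{TVVshort}, is also necessary for the usual ground states.

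Section~\ref{sec:main} introduces the model and states the results. The superselection rule is proved in Section~\ref{sec:rule}, and the main lower bound in Section~\ref{sec:stability}. Section~\ref{sec:application} treats string-net models. The facts on string operators and modular data that we use there are collected in two appendices.

\section{Assumptions and main results}\label{sec:main}

We write $\calA_X$ for the algebra of operators supported on a set $X$, and $\ket{0}$ for the state in which all qubits under consideration are zero. A Pauli operator is a tensor product of single-qubit Pauli matrices and identities. A Clifford unitary maps Pauli operators to Pauli operators, up to sign, under conjugation. Unless stated otherwise, a circuit consists of arbitrary two-qubit gates acting on arbitrary pairs.

\subsection{Protocols and main assumptions}

\begin{defn}
A \emph{one-round protocol} on $N$ qubits consists of a unitary $W$, a Clifford unitary $C$, a partition of the qubits into sets $M$ and $R$, and a unitary $U_m$ on $R$ for every $m\in\{0,1\}^M$. Writing
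\[
\phi=CW\ket{0}=\sum_m\ket{m}\otimes\phi_m ,
\]
its \emph{output} is the state $\rho=\sum_mU_m\ket{\phi_m}\bra{\phi_m}U_m^*$ on $R$. The protocol has \emph{range} $k$ if $W\calA_xW^*$ is supported on at most $k$ qubits for each qubit $x$. It has \emph{depth} $D\geq1$ if $W$ and all $U_m$ are circuits of depth at most $D$.
\end{defn}

Depth $D$ implies range $2^D$. The size of $C$ is not counted, and the map $m\mapsto U_m$ is arbitrary. In particular the wiring of $U_m$ may depend on $m$. If $\Psi$ is a state on some of the qubits of $R$, the \emph{error} of the protocol for $\Psi$ is
\[
\epsilon=1-\bra{\Psi\otimes0}\rho\ket{\Psi\otimes0}.
\]
For $C=I$ we recover the single-shot protocols of~\cite{TVV}, without their geometric constraints. If $U_m=U$ does not depend on $m$, measuring $M$ is the same as discarding it, and we obtain the three-block circuits $UCW$ of the magic hierarchy.

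\subsection{Superselection rule}

Let $P_+$ and $P_-$ be mutually orthogonal projections on $R$. Their \emph{coupling} by a protocol is
\begin{equation}\label{eq:beta}
\beta=\max_{m,m',\sigma}\|P_+U_m\sigma U_{m'}^*P_-\|,
\end{equation}
where $\sigma$ runs over the Pauli operators on $R$. Put $v_\pm=\tr\rho P_\pm$ and $v_0=1-v_+-v_-$.

\begin{thm}\label{thm:rule}
For every one-round protocol of range $k$ on $N$ qubits and every integer $q\geq1$,
\begin{equation}\label{eq:rule}
v_+(1-v_+)+v_-(1-v_-)\leq2\Big(1+\frac N{q^2}\Big)\Big(v_0+2^{(k+4)q}\beta\Big).
\end{equation}
\end{thm}

Hence, if $\beta$ is exponentially small and the output lies in the range of $P_++P_-$, it lies almost entirely in one of the two ranges.

\subsection{Lower bounds without geometric locality}

Place a qubit on each edge of the $L\times L$ square lattice on the torus. Let $A_v$ be the product of $\sigma^x$ over the edges at a vertex $v$, and $B_f$ the product of $\sigma^z$ around a face $f$. The unit vector $\Omega\propto\prod_v(I+A_v)\ket{0}$ is a ground state of the toric code. With one additional qubit, define
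\begin{equation}
\Xi_n=\tfrac1{\sqrt2}\big(\ket{0}\otimes\ket{0\cdots0}+\ket{1}\otimes\Omega\big),\qquad n=2L^2+1 .
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $q=\lfloor10^{-8}\,2^{-31D}\,n\rfloor\geq1$. Then the error for $\Xi_n$ of any one-round protocol of depth $D$ on $N$ qubits satisfies
\[
\epsilon\geq\frac1{8(1+N/q^2)}-e^{-q}.
\]
\end{thm}

\begin{cor}\label{cor:main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item At fixed depth, exact preparation of $\Xi_n$ by a one-round protocol requires $N\geq e^{\Omega(n)}$. If $N=O(n^2)$, the error is bounded below by a positive constant.
\item If $N$ is polynomial in $n$ and $\epsilon\leq1/(32N)$, then $D\geq(\frac1{31}-o(1))\log_2n$.
\item The state $\Xi_n$ is prepared exactly by a Clifford circuit, one layer of two-qubit gates, and a second Clifford circuit, with fewer than $n$ clean ancillas. With polynomially many ancillas it is prepared exactly in constant depth with two rounds of measurements, and in depth $O(\log n)$ with none.
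\end{enumerate}
\end{cor}

So one round of measurements saves at most a constant factor in depth for this state, while two rounds reduce the depth to a constant.

\subsection{Quasi-local corrections and string-net models}

Now let the qubits of $R$ be attached to the vertices of the $L\times L$ torus, any number to each vertex. Write $X^{+r}$ for the $r$-neighborhood of a set $X$ of vertices in the graph distance. The following is a finite-volume counterpart of the locality estimates for cones in~\cite{CNN}.

\begin{defn}
A unitary $U$ has \emph{spread} $(r,\zeta)$ if, for every set $X$ and every contraction $O\in\calA_X$, each of $UOU^*$ and $U^*OU$ is within $\zeta$ in norm of a contraction in $\calA_{X^{+r}}$.
\end{defn}

Spreads add under composition. A nearest-neighbor circuit of depth $r$ has spread $(r,0)$. A quasi-local dynamics with decay function $F$ in the sense of~\cite{CNN}, run for a bounded time, has spread $(r,O(L^4F(r)))$ for every $r$. This follows by summing the Lieb-Robinson bound over $X$ and the complement of $X^{+r}$ and taking a partial trace. The spectral flow~\cite{BMNS} is an example.

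Consider the Levin-Wen model~\cite{LW} of a unitary fusion category $\calF$, with its degrees of freedom on the vertices~\cite{GHKPPS,BK}. We embed each vertex space in the qubits at that vertex and count the projection onto it among the local constraints. Let $P$ be the ground state projection. The anyons are the simple objects $a$ of the Drinfeld center $Z(\calF)$. They have dimensions $d_a$ and twists $\theta_a$, and we put $\calD^2=\sum_ad_a^2$. A \emph{Lagrangian subgroup} is a group of $\calD$ abelian anyons with trivial twists.

Let $\gamma$ range over the horizontal, vertical and diagonal cycles. For each $\gamma$ the ground state space has an orthonormal basis $\ket{a}_\gamma$, labeled by the flux measured along $\gamma$. Let $\Pi_\gamma$ project onto the span of those with $d_a=1$.

\begin{thm}\label{thm:stringnet}
There is $c>0$, depending only on $\calF$, with the following property. Consider a one-round protocol of range $k$ whose corrections have spread $(r,\zeta)$ with $r\geq1$. For an integer $q\geq1$ put
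\[
\Delta=\Big(1+\frac N{q^2}\Big)\Big(1-\tr\rho P+2^{(k+4)q}\big(e^{-cL/r}+L\zeta\big)\Big).
\]
\begin{enumerate}
\item If $Z(\calF)$ has no Lagrangian subgroup, then $\Delta\geq c\min_\gamma\tr\rho\Pi_\gamma$.
\item If $\calF$ is the Fibonacci category, then $\Delta\geq c$.
\end{enumerate}
\end{thm}

The second part concerns all ground states. The first applies, for instance, to the projection of the empty string configuration onto the ground state space, which has trivial flux with probability $1/\operatorname{rank}\calF$ for each cycle. It includes solvable theories such as the quantum double of $S_3$ and the doubled Ising model.

For fixed $k,r$ and $\zeta=0$, the choice $q=1$ shows that exact preparation of these states needs $N\geq e^{\Omega(L)}$. If $N=O(L^2)$, taking $q$ to be a small multiple of $L$ gives a constant lower bound on the error. If the corrections are quasi-local with uniform superpolynomial decay, $r=\lceil\sqrt L\rceil$ and $q=1$ exclude exact preparation with polynomially many qubits. No geometry is imposed on $W$ or $C$.

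\section{Superselection rules and measurements}\label{sec:rule}

For an operator $O=\sum_\sigma c_\sigma\sigma$, expanded in Pauli operators, put $\|O\|_{\rm P}=\sum_\sigma|c_\sigma|$. This norm is submultiplicative and invariant under Clifford conjugation. We first construct an operator of controlled Pauli norm that singles out $\phi$.

\begin{lemma}\label{lem:filter}
For every integer $q\geq1$ there is a self-adjoint operator $G$ with $G\phi=0$,
\[
\frac{I-\ket\phi\bra\phi}{2(1+N/q^2)}\leq G\leq I,\qquad\text{and}\qquad\|I-2G\|_{\rm P}\leq2^{(k+4)q}.
\]
\end{lemma}

\begin{proof}
Let $H=N^{-1}\sum_xCW\,\ket1\bra1_x\,W^*C^*$. Its kernel is spanned by $\phi$, and the rest of its spectrum lies in $[1/N,1]$. A contraction on $k$ qubits has at most $4^k$ Pauli coefficients, whose squared moduli sum to at most one. By the Cauchy-Schwarz inequality $\|H\|_{\rm P}\leq2^k$.

Put $Y=(1+1/N)I-2H$. With $T_q$ the Chebyshev polynomial, define
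\[
G=\frac12\Big(I-\frac{T_q(Y)}{T_q(1+1/N)}\Big).
\]
Then $G\phi=0$. On the orthogonal complement of $\phi$ we have $\|Y\|\leq1$, and hence $\|T_q(Y)\|\leq1$. Since $T_q$ is convex on $[1,\infty)$ and $T_q'(1)=q^2$, we have $T_q(1+1/N)\geq1+q^2/N$. This gives both operator inequalities. Finally $\|Y\|_{\rm P}\leq2^{k+2}$, and the recursion $T_{j+1}(Y)=2YT_j(Y)-T_{j-1}(Y)$ gives $\|T_j(Y)\|_{\rm P}\leq2^{(k+4)j}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Pull the two projections back to the state before the measurement:
\[
\Phi_\pm=\sum_m\ket m\otimes U_m^*P_\pm U_m\phi_m,\qquad\Phi_0=\phi-\Phi_+-\Phi_- .
\]
These are mutually orthogonal components of $\phi$, with $\|\Phi_j\|^2=\langle\phi,\Phi_j\rangle=v_j$.

Let $\sigma=\sigma_M\otimes\sigma_R$ be a Pauli operator. There is a bit string $x$ such that $\sigma_M\ket m$ equals $\ket{m\oplus x}$ up to a phase, for all $m$. Therefore
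\[
|\langle\Phi_+,\sigma\Phi_-\rangle|\leq\sum_m\|\phi_{m\oplus x}\|\,\|P_+U_{m\oplus x}\sigma_RU_m^*P_-\|\,\|\phi_m\|\leq\beta .
\]
Since $\langle\Phi_+,\Phi_-\rangle=0$, Lemma~\ref{lem:filter} gives $2|\langle\Phi_+,G\Phi_-\rangle|\leq2^{(k+4)q}\beta$. From $G\phi=0$ we obtain
\[
\langle\Phi_+,G\Phi_+\rangle+\langle\Phi_-,G\Phi_-\rangle
=\langle\Phi_0,G\Phi_0\rangle-2\operatorname{Re}\langle\Phi_+,G\Phi_-\rangle
\leq v_0+2^{(k+4)q}\beta .
\]
On the other hand, the lemma gives $\langle\Phi_\pm,G\Phi_\pm\rangle\geq(v_\pm-v_\pm^2)/(2(1+N/q^2))$. Combining the two estimates proves~\eqref{eq:rule}.
\end{proof}

\section{Stability of charges under shallow circuits}\label{sec:stability}

To use Theorem~\ref{thm:rule} we need to bound the coupling between the two components of $\Xi_n$. We say that a unitary $V$ has \emph{light cones of size $K$} if there are sets $\Gamma(x)$ of at most $K$ qubits such that $V\calA_xV^*\subset\calA_{\Gamma(x)}$, and each qubit belongs to at most $K$ of these sets. We put $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$ and write $\widetilde O=VOV^*$. The unitary may act on any number of ancillas besides the edges of the lattice. Throughout this section $L\geq8K^3$.

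\subsection{Localization and braiding}

In a product state, a charge that can be transported along many different paths is created by an operator that depends only on the endpoints. Two such operators cannot braid. The next lemma makes this precise after conjugation by $V$.

\begin{lemma}\label{lem:patch}
Let $P_\square$ be the product of the projections $\frac12(I+A_v)$ and $\frac12(I+B_f)$ supported in a square of side $7K^3$. If $V$ has light cones of size $K$, then
\[
\bra0\widetilde P_\square\ket0\leq1-\frac1{16K}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\|(I-\widetilde P_\square)\ket0\|$ and $\ell=5K^3$. Choose coordinates in which the square contains $[-1,\ell+K]^2$.

For $0\leq y<\ell$ and $0\leq i\leq K$, let $\pi_{y,i}$ be the path that starts at $(0,y)$ and goes $i$ steps up, $\ell$ steps to the right, and $i$ steps down. Let $Z_{y,i}$ be the product of $\sigma^z$ along it. These operators differ by products of $B_f$ inside the square, so $Z_{y,i}P_\square=Z_{y,0}P_\square$. Hence
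\begin{equation}\label{eq:transport}
\|(\widetilde Z_{y,i}-\widetilde Z_{y,0})\ket0\|\leq2\delta .
\end{equation}
Let $E_y=\bigcap_{i=0}^K\Gamma(\pi_{y,i})$. A qubit in $E_y$ lies in the light cone of an edge of each of $K+1$ paths, but in at most $K$ light cones altogether. It therefore lies in the light cone of an edge shared by two of the paths. Only the $2K$ vertical edges can be shared, so $|E_y|\leq2K^2$.

Let $F_i$ project onto the states in which all qubits outside $\Gamma(\pi_{y,i})$ are zero. It fixes $\widetilde Z_{y,i}\ket0$. The $F_i$ commute, and their product $F$ projects onto the states that are zero outside $E_y$. By~\eqref{eq:transport},
\[
\|(I-F)\widetilde Z_{y,0}\ket0\|^2\leq\sum_{i=1}^K\|(I-F_i)\widetilde Z_{y,0}\ket0\|^2\leq4K\delta^2 .
\]
The vector $F\widetilde Z_{y,0}\ket0$ has the form $e_y\ket0$ for a contraction $e_y\in\calA_{E_y}$. Thus
\begin{equation}\label{eq:localized}
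\|\widetilde Z_{y,0}\ket0-e_y\ket0\|\leq2\sqrt K\,\delta .
\end{equation}

Similarly, for $0\leq x<\ell$, let $\pi^*_{x,i}$ be the set of edges crossed by the dual path that starts at $(x+\frac12,-\frac12)$ and goes $i$ steps to the right, $\ell$ steps up, and $i$ steps to the left. Let $X_{x,i}$ be the product of $\sigma^x$ over this set. The same argument, with $A_v$ in place of $B_f$, gives a set $E^*_x\subset\Gamma(\pi^*_{x,0})$ of at most $2K^2$ qubits and a contraction $g_x\in\calA_{E^*_x}$ with $\|\widetilde X_{x,0}\ket0-g_x\ket0\|\leq2\sqrt K\delta$.

We now choose the two strings. At most $2K^3$ edges have a light cone that meets $E_y$, and the sets $\pi^*_{x,0}$ are disjoint. So for each $y$ there are at most $2K^3$ values of $x$ for which $\Gamma(\pi^*_{x,0})$ meets $E_y$. The same holds with the roles exchanged. Since $4K^3\ell<\ell^2$, there is a pair $(x,y)$ with
\[
\Gamma(\pi^*_{x,0})\cap E_y=\emptyset,\qquad\Gamma(\pi_{y,0})\cap E^*_x=\emptyset .
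\]
Then $e_y$ commutes with $\widetilde X_{x,0}$ and with $g_x$, and $g_x$ commutes with $\widetilde Z_{y,0}$. By~\eqref{eq:localized} and its dual, both $\widetilde X_{x,0}\widetilde Z_{y,0}\ket0$ and $\widetilde Z_{y,0}\widetilde X_{x,0}\ket0$ are within $4\sqrt K\delta$ of $e_yg_x\ket0$. But the two strings share exactly one edge, so these unit vectors are negatives of each other. Hence $2\leq8\sqrt K\delta$, which is the claim.
\end{proof}

\begin{prop}\label{prop:overlap}
Let $\xi$ be a unit vector fixed by all $A_v$ and $B_f$. If $V$ has light cones of size $K$, then
\[
|\bra0V\ket\xi|\leq\exp\big(-10^{-6}L^2/K^{15}\big).
\]
\end{prop}

\begin{proof}
The torus contains $\lfloor L/8K^3\rfloor^2\geq L^2/(256K^6)$ disjoint squares of side $7K^3$. Each has at most $112K^6$ edges, so its light cone meets the light cones of at most $112K^8$ of the squares, itself included. A greedy choice gives $h\geq L^2/(28672K^{14})$ squares with pairwise disjoint light cones. The corresponding projections $\widetilde P_j$ fix $V\xi$ and have disjoint supports. By Lemma~\ref{lem:patch},
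\[
|\bra0V\ket\xi|^2\leq\bra0\prod_j\widetilde P_j\ket0=\prod_j\bra0\widetilde P_j\ket0\leq e^{-h/(16K)} .
\]
The claim follows since $32\cdot28672<10^6$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_+$ and $P_-$ be the rank-one projections onto the two components of $\Xi_n\otimes\ket0$. Each unitary $U_m\sigma U_{m'}^*$ has light cones of size $K=4^D$, and $q\geq1$ implies $L\geq8K^3$. Proposition~\ref{prop:overlap} gives $\beta\leq\exp(-10^{-6}2^{-30D}L^2)$.

The protocol has range $k=2^D$. Since $n\leq3L^2$, we have $5kq\leq10^{-6}2^{-30D}L^2$. Together with $(k+4)\log2+1\leq5k$, this yields $2^{(k+4)q}\beta\leq e^{-q}$.

The target lies in the range of $P_++P_-$, so $v_0\leq\epsilon$. The trace distance between $\rho$ and the target is at most $\sqrt\epsilon$, so $|v_\pm-\frac12|\leq\sqrt\epsilon$. Theorem~\ref{thm:rule} now gives
\[
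\tfrac12-2\epsilon\leq2(1+N/q^2)(\epsilon+e^{-q}).
\]
Hence $\frac12\leq4(1+N/q^2)(\epsilon+e^{-q})$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
At fixed depth $q$ grows linearly in $n$, and the first part is immediate. For the second, if $q\geq1$ then $\epsilon\geq1/(16N)-e^{-q}$, so $q\leq\log(32N)$. In all cases $10^{-8}2^{-31D}n\leq1+\log(32N)$, which gives the bound on $D$.

For the third part, $\Omega$ is the uniform superposition over a subspace of $\mathbb F_2^{2L^2}$ of dimension $p=L^2-1$. So there is a circuit $C_0$ of CNOT gates with $\Omega=C_0\ket+^{\otimes p}\ket0$, and $C_0$ fixes $\ket0$. Prepare a GHZ state on the additional qubit and $p$ ancillas. Apply a Hadamard gate to each of the first $p$ edge qubits, controlled by its own ancilla. Then reset the ancillas by CNOT gates from the additional qubit, and apply $C_0$. The result is $\Xi_n\otimes\ket0$.

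Apart from one initial Hadamard gate, the two Clifford blocks are CNOT circuits. With polynomially many ancillas, each can be implemented in constant depth with one round of measurements and Pauli corrections~\cite{RBB,BFLN}, or unitarily in depth $O(\log n)$~\cite{MN}.
\end{proof}

\section{Application: ground states of string-net models}\label{sec:application}

We now compare two states that both carry anyons and differ only in the flux through a cycle. As in~\cite{CNN}, we conjugate the string operators by the given unitary and use that strings placed far apart almost commute.

\subsection{Bands and charge transporters}

For the three cycles use the coordinates $(s,t)=(x,y)$, $(y,x)$ and $(x,y-x)$, respectively. Both $s$ and $t$ change by at most one along an edge. A \emph{band} is a set on which $t$ is restricted to an interval. A \emph{box} is a set on which both coordinates are restricted. All these intervals will contain between $7$ and $L-3$ points. A \emph{column} of a band is the path in it with a fixed value of $s$. We say that $X$ is \emph{well inside} $\hat X$ if $X^{+3}\subset\hat X$.

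Let $P_X$ be the product of the local constraints supported in $X$, and put $p_a=d_a^2/\calD^2$. We use the following properties of the model, which are derived in Appendix~\ref{app:skein}.
\begin{enumerate}
\item[(S1)] If $O$ is supported well inside a box $X$, then $P_XOP_X\in\mathbb CP_X$.
\item[(S2)] For each band $Y$ there are orthogonal projections $Q_a(Y)\in\calA_Y$ with sum $P_Y$. They satisfy $Q_a(\hat Y)=Q_a(Y)P_{\hat Y}$ for $Y\subset\hat Y$, and $Q_a(Y)$ fixes $\ket a_\gamma$. If $O$ is supported well inside $Y$, then $Q_a(Y)OQ_a(Y)\in\mathbb CQ_a(Y)$.
\item[(S3)] For each column $I_0$ of a band $\hat Y$ there are $J_1,\dots,J_\kappa\in\calA_{I_0}$, with $\kappa$ depending only on $\calF$, such that the map $\calR(O)=\sum_iJ_i^*OJ_i$ satisfies $\calR(I)=P_{I_0}$ and
\[
\calR(Q_a(Y))=p_aP_{I_0}P_Y\qquad\text{for all bands }Y\subset\hat Y .
\]
\end{enumerate}
The map $\calR$ transports a random anyon across the band. Afterwards the flux is $a$ with probability $p_a$, whatever it was before. The same distribution arises from merging in the entanglement bootstrap~\cite{SKK}.

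\subsection{Stability of the quantum dimension}

Let $V$ have spread $(r,\zeta)$ and write $\widetilde O=VOV^*$ as before. Put $w=r+3$, fix $t_0$, and let $Y_j=\{|t-t_0|\leq jw\}$.

\begin{lemma}\label{lem:angle}
There are $\eta,\zeta_0>0$, depending only on $\calF$, such that for $L\geq14w$, $\zeta\leq\zeta_0$ and $d_a\neq d_b$,
\[
\|Q_b(Y_3)\,\widetilde Q_a(Y_3)\|\leq1-\eta .
\]
\end{lemma}

\begin{proof}
Replacing $V$ by $V^*$ if necessary, assume $p_b>p_a$. Write the square of the norm in question as $1-\alpha^2$, and put $\delta^2=\alpha^2+2\zeta$. There are unit vectors $\xi$ and $\xi'$ in the ranges of $Q_b(Y_3)$ and $\widetilde Q_a(Y_3)$, respectively, in each of which the other projection has expectation $1-\alpha^2$.

We use two elementary facts about projections $E$ and $F$. First, suppose that $E$ is within $\zeta$ of an operator $O$ with $FOF\in\mathbb CF$, and that $E$ has expectation at least $1-\alpha^2$ in some unit vector in the range of $F$. Then $\|F(I-E)F\|\leq\delta^2$, that is, $\|(I-E)F\|\leq\delta$. Second, $\|(I-E)F\|\leq\delta$ implies $\|F\psi\|\leq\|E\psi\|+\delta$ for unit vectors $\psi$, and hence $F\leq E+2\delta$.

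The projection $\widetilde Q_a(Y_1)$ is within $\zeta$ of an operator supported well inside $Y_2$. By (S2) and the two facts, applied with the vector $\xi$,
\begin{equation}\label{eq:incl1}
Q_b(Y_2)\leq\widetilde Q_a(Y_1)+2\delta .
\end{equation}
Next write $P_{Y_2}=P_{X_1}P_{X_2}$ for two overlapping boxes, each going a little more than halfway around the torus. Then $V^*P_{X_i}V$ is within $\zeta$ of an operator supported well inside a box $\hat X_i\subset Y_3$. By (S1) and the first fact, applied with $\xi'$, we have $\|(I-P_{X_i})\widetilde P_{\hat X_i}\|\leq\delta$. Hence $\|(I-P_{Y_2})\widetilde P_{Y_3}\|\leq2\delta$, and
\begin{equation}\label{eq:incl2}
\widetilde P_{Y_3}\leq P_{Y_2}+4\delta .
\end{equation}

Let $\calR$ be the map of (S3) for the column $s=0$ of $Y_2$. Let $\widetilde\calR$ be the map for the column $s=\lfloor L/2\rfloor$ of $Y_3$, with its operators $J_i$ conjugated by $V$. Both maps are positive and contractive. Summing (S3) over the flux gives $\widetilde\calR(\widetilde P_{Y_3})=\widetilde P_{Y_3}$. Using~\eqref{eq:incl1} and then~\eqref{eq:incl2},
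\[
\widetilde\calR\calR\big(\widetilde Q_a(Y_1)\big)\geq p_b\,\widetilde\calR(P_{Y_2})-2\delta\geq p_b\widetilde P_{Y_3}-6\delta .
\]
In the opposite order, (S3) directly gives $\calR\widetilde\calR(\widetilde Q_a(Y_1))\leq p_a$. The two columns are more than $r$ apart, so $\|[J_i,\widetilde J_j]\|\leq2\zeta$ for the operators defining the two maps. The two orders therefore differ by at most $4\kappa^2\zeta$ in norm. Taking expectations in $\xi'$ yields
\[
p_b-p_a\leq6\sqrt{\alpha^2+2\zeta}+4\kappa^2\zeta .
\]
There are finitely many anyons, so for small $\zeta$ this bounds $\alpha$ away from zero.
\end{proof}

\begin{prop}\label{prop:flux}
There are $c_1,c_2>0$, depending only on $\calF$, such that for $V$ of spread $(r,\zeta)$ with $r\geq1$ and for $d_a\neq d_b$,
\[
\big|{}_\gamma\bra bV\ket a_\gamma\big|\leq c_1\big(e^{-c_2L/r}+L\zeta\big).
\]
\end{prop}

\begin{proof}
We may assume $L\geq14w$ and $\zeta\leq\min(\zeta_0,\eta/2)$, since otherwise the bound is trivial for large $c_1$. Choose $h=\lfloor L/8w\rfloor$ translates $Y^j$ of $Y_3$ whose $r$-neighborhoods are disjoint. The projections $Q_b(Y^j)$ fix $\ket b_\gamma$, and the $\widetilde Q_a(Y^j)$ fix $V\ket a_\gamma$. Replace each of the latter by a contraction $O_j$ supported in the $r$-neighborhood of $Y^j$, at a total cost $h\zeta$. Since the supports are disjoint, the matrix element is at most
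\[
\prod_j\|Q_b(Y^j)O_j\|+h\zeta\leq(1-\eta/2)^h+h\zeta
\]
by Lemma~\ref{lem:angle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stringnet}]
For a value $d$ of the quantum dimension, let $\Pi_{\gamma,d}$ project onto the span of the $\ket a_\gamma$ with $d_a=d$, and put $v_{\gamma,d}=\tr\rho\Pi_{\gamma,d}$. Apply Theorem~\ref{thm:rule} to $P_+=\Pi_{\gamma,d}$ and $P_-=P-P_+$. A Pauli operator has spread $(0,0)$, so $U_m\sigma U_{m'}^*$ has spread $(2r,2\zeta)$. Proposition~\ref{prop:flux} bounds the coupling. For $c\leq c_2/2$ we obtain
\begin{equation}\label{eq:variance}
v_{\gamma,d}(1-v_{\gamma,d})\leq c_3\Delta\qquad\text{for all }\gamma,d,
\end{equation}
with $c_3$ depending only on $\calF$.

In the basis $\ket a_\gamma$ of the horizontal cycle, the matrices of all $\Pi_{\gamma,d}$ are independent of $L$. If there is no Lagrangian subgroup, Lemma~\ref{lem:lagrangian} shows that $\sum_\gamma(I-\Pi_\gamma)\geq c_4I$ for some $c_4>0$. Then $1-v_{\gamma,1}\geq c_4/3$ for some $\gamma$, and~\eqref{eq:variance} gives the first claim.

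In the Fibonacci case, consider $1-\tr\rho P+\sum_{\gamma,d}v_{\gamma,d}(1-v_{\gamma,d})$ as a function of $P\rho P$, on the compact set of positive $4\times4$ matrices of trace at most one. At a zero of this function, $P\rho P$ would be a state supported in the range of one $\Pi_{\gamma,d}$ for each $\gamma$. By Lemma~\ref{lem:fib} there is no such state. The function thus has a positive minimum, and~\eqref{eq:variance} gives the second claim.
\end{proof}

\section{Concluding remarks}

We have shown that the stability of charges under locality preserving maps leaves a trace even in protocols that are able to create charges. It becomes a superselection rule for their output. This gives an explicit lower bound for shallow--Clifford--shallow circuits, and separates one round of measurements from two without any geometric assumption.

Several questions remain. One is to find a lower bound for the order Clifford--shallow--Clifford. Another is to allow the last block to discard ancillas in an arbitrary state. Our argument does not cover this, since a shallow circuit can exchange the output with a discarded copy of a toric code state, so the coupling need not be small. For $N\gg n^2$ our bound on the error is of order $n^2/N$, and we do not know if it can be improved to a constant.

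For string-net models we have used the torus, and we have assumed a quasi-local correction. A general permutation of the sites need not preserve the chosen cycles, so a result for arbitrary connectivity would require a different invariant. It would also be interesting to treat a planar sample, and the ground states for which the minimum in the first part of Theorem~\ref{thm:stringnet} vanishes.

\appendix
\section{String operators in Levin-Wen models}\label{app:skein}

We recall the skein description of the model from~\cite{KKR,Kirillov,GHKPPS,BK}. For a subcomplex $X$ of the lattice, let $\Sigma_X$ be the surface obtained by thickening $X$, with a marked boundary point for each half-edge that leaves it. Let $S$ be the unitary $S$-matrix of $Z(\calF)$, so that $S_{1a}=d_a/\calD$.
\begin{enumerate}
\item[(a)] The range of $P_X$ on the sites of $X$ is the $\calF$-skein space of $\Sigma_X$, summed over simple labels of the marked points. This identification is compatible with inclusions of subcomplexes.
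\item[(b)] The tube algebra of each boundary circle acts on this space by operators supported along that circle. For a disk the action is irreducible. For an annulus the space is a direct sum of inequivalent irreducible modules for the pair of tube algebras, one for each anyon $a$.
\item[(c)] A strand labeled by $z\in Z(\calF)$ can be superimposed on any diagram, using the half-braiding at crossings. Such insertions obey the graphical calculus of $Z(\calF)$. The adjoint of an insertion is the insertion of the reflected diagram, up to a positive factor determined by the boundary labels. The loop $\Lambda_z$ along the core of an annulus acts on the summand $a$ as $S_{za}/S_{1a}$.
\item[(d)] On the torus, the loops along a cycle $\gamma$ have the common eigenbasis $\ket a_\gamma$. With suitable orientations, the bases for the vertical and diagonal cycles are obtained from the horizontal one by $S$ and $TS$, where $T=\operatorname{diag}(\theta_a)$.
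\end{enumerate}

An operator supported well inside a box or a band commutes with the boundary operators in (b). Schur's lemma then gives (S1) and the last assertion of (S2), where $Q_a(Y)$ is the projection onto the summand $a$. By (c),
\begin{equation}\label{eq:Q}
Q_a(Y)=S_{1a}\sum_u\overline{S_{ua}}\,\Lambda_u ,
\end{equation}
with $\Lambda_u$ extended by zero outside the range of $P_Y$. The remaining assertions of (S2) follow from this formula and isotopy of the loops.

For (S3), insert a $z$-strand along the column $I_0$ and fuse its ends into the two half-edges that prolong the column beyond $\hat Y$. At each end choose the old label, the new label, and an element of an orthogonal basis of fusion vertices. This defines finitely many operators $J_{z,f}$ on the range of $P_{I_0}$, which we extend by zero. Their number depends only on $\calF$. Normalize them so that the sum over $f$ in $J_{z,f}^*(\cdot)J_{z,f}$ is the resolution of the identity at both ends. The positive factors in (c) can be absorbed in this normalization, because each operator has definite boundary labels.

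Apply (a) to the union of the subcomplexes $Y$ and $I_0$. In $\sum_fJ_{z,f}^*\Lambda_uJ_{z,f}$, one $z$-strand passes below the $u$-loop and its reflection passes above. The sum over $f$ joins them into a closed $z$-loop that encircles the $u$-strand once. Hence
\[
\sum_fJ_{z,f}^*\Lambda_uJ_{z,f}=\frac{S_{zu}}{S_{1u}}\,\Lambda_uP_{I_0},\qquad\sum_fJ_{z,f}^*J_{z,f}=d_zP_{I_0}.
\]
Take the $J_i$ to be the operators $\sqrt{d_z}\,J_{z,f}/\calD$. Then $\calR(I)=P_{I_0}$. Since $\sum_zd_zS_{zu}=\calD\,\delta_{u,1}$, we also have $\calR(\Lambda_u)=\delta_{u,1}P_YP_{I_0}$. Substituting in~\eqref{eq:Q} gives (S3).

\section{Two lemmas on modular data}

We write ground states in the basis of the horizontal cycle. By (d), the coordinates of $\xi$ in the other two bases are $S^*\xi$ and $S^*T^*\xi$.

\begin{lemma}\label{lem:lagrangian}
If a nonzero vector is fixed by all three projections $\Pi_\gamma$, then $Z(\calF)$ has a Lagrangian subgroup.
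\end{lemma}

\begin{proof}
Let $\mathsf A$ be the group of abelian anyons. For an anyon $u$ and $a\in\mathsf A$ we have $S_{ua}=d_u\chi_u(a)/\calD$, where $\chi_u$ is a character of $\mathsf A$. The map $u\mapsto\chi_u$ is a faithful grading by the dual group, and each component has dimension $\calD^2/|\mathsf A|$~\cite{GN}. Let $\mathsf B$ be the set of anyons in the trivial component.

Let $\xi$ be the given vector. It is supported on $\mathsf A$, and $(S^*\xi)_u=d_u\hat\xi(\chi_u)/\calD$, where $\hat\xi$ is its Fourier transform on $\mathsf A$. As $S^*\xi$ is also supported on $\mathsf A$, every component on which $\hat\xi$ is nonzero consists of abelian anyons. There is at least one such component. Multiplying it by the inverse of one of its elements shows that $\mathsf B\subset\mathsf A$. Thus $\mathsf B$ is the radical of the braiding on $\mathsf A$, and $|\mathsf A||\mathsf B|=\calD^2$.

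Every character in the support of $\hat\xi$ equals $\chi_u$ for some $u\in\mathsf A$, and is therefore trivial on $\mathsf B$. So $\xi_{ab}=\xi_a$ for $a\in\mathsf A$ and $b\in\mathsf B$. The same reasoning applies to $T^*\xi$. Since $\theta_{ab}=\theta_a\theta_b$, it follows that $\theta_b=1$ on $\mathsf B$.

Condensing $\mathsf B$ gives the pointed modular category of the metric group $\mathsf A/\mathsf B$. It is Witt equivalent to $Z(\calF)$, hence Witt trivial, and so $\mathsf A/\mathsf B$ has a Lagrangian subgroup~\cite[Sect.~5]{DMNO}. Its preimage in $\mathsf A$ has trivial twists and order $|\mathsf B|\sqrt{|\mathsf A|/|\mathsf B|}=\calD$.
\end{proof}

\begin{lemma}\label{lem:fib}
For the Fibonacci category, no nonzero ground state has a definite quantum dimension of the flux for all three cycles.
\end{lemma}

\begin{proof}
The center is the product of the Fibonacci theory and its conjugate. Identify ground states with $2\times2$ matrices $\xi$. Then $S^*\xi=\mathsf s\xi\mathsf s$ and $T^*\xi=\mathsf t^*\xi\mathsf t$, where $\varphi$ is the golden ratio and
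\[
\mathsf s=\frac1{\sqrt{1+\varphi^2}}\begin{pmatrix}1&\varphi\\ \varphi&-1\end{pmatrix},\qquad
\mathsf t=\begin{pmatrix}1&0\\0&e^{4\pi i/5}\end{pmatrix}.
\]
A matrix has definite dimension if it is a multiple of a diagonal matrix unit or is off-diagonal. In the first case $\mathsf s\xi\mathsf s$ has no zero entry, so it does not have definite dimension.

In the second case $\mathsf s\xi\mathsf s$ is traceless, so it must again be off-diagonal. Now $\mathsf s\sigma^y\mathsf s=-\sigma^y$, while $\mathsf s\sigma^x\mathsf s$ has a nonzero diagonal. Hence $\xi$ is a multiple of $\sigma^y$. The diagonal cycle forces the same conclusion for $\mathsf t^*\xi\mathsf t$. This is impossible because $e^{8\pi i/5}\neq1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AT} D.~Aharonov and Y.~Touati. Quantum circuit depth lower bounds for homological codes. arXiv:1810.03912.
\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele, and R.~Sims. Automorphic equivalence within gapped phases of quantum lattice systems. \emph{Commun. Math. Phys.} 309:835, 2012.
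\bibitem{BBKPPS} M.~Beverland, O.~Buerschaper, R.~Koenig, F.~Pastawski, J.~Preskill, and S.~Sijher. Protected gates for topological quantum field theories. \emph{J. Math. Phys.} 57:022201, 2016.
\bibitem{BK} A.~Bols and B.~Kj{\ae}r. Sector theory of Levin-Wen models I: Classification of anyon sectors. arXiv:2511.21521.
\bibitem{BHV} S.~Bravyi, M.~Hastings, and F.~Verstraete. Lieb-Robinson bounds and the generation of correlations and topological quantum order. \emph{Phys. Rev. Lett.} 97:050401, 2006.
\bibitem{BKKK} S.~Bravyi, I.~Kim, A.~Kliesch, and R.~Koenig. Adaptive constant-depth circuits for manipulating non-abelian anyons. arXiv:2205.01933.
\bibitem{BFLN} H.~Buhrman, M.~Folkertsma, B.~Loff, and N.~Neumann. State preparation by shallow circuits using feed forward. \emph{Quantum} 8:1552, 2024.
\bibitem{Cao} C.~Cao. Mid-circuit measurements and feedforward implement every unitary exactly in constant depth. arXiv:2610.06551.
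\bibitem{CNN} M.~Cha, P.~Naaijkens, and B.~Nachtergaele. On the stability of charges in infinite quantum spin systems. \emph{Commun. Math. Phys.} 373:219, 2020.
\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik. The Witt group of non-degenerate braided fusion categories. \emph{J. Reine Angew. Math.} 677:135, 2013.
\bibitem{EH} L.~Eldar and A.~Harrow. Local Hamiltonians whose ground states are hard to approximate. In \emph{Proc. FOCS}, 2017.
\bibitem{GN} S.~Gelaki and D.~Nikshych. Nilpotent fusion categories. \emph{Adv. Math.} 217:1053, 2008.
\bibitem{GHKPPS} D.~Green, P.~Huston, K.~Kawagoe, D.~Penneys, A.~Poudel, and S.~Sanford. Enriched string-net models and their excitations. \emph{Quantum} 8:1301, 2024.
\bibitem{Haah} J.~Haah. An invariant of topologically ordered states under local unitary transformations. \emph{Commun. Math. Phys.} 342:771, 2016.
\bibitem{Kirillov} A.~Kirillov, Jr. String-net model of Turaev-Viro invariants. arXiv:1106.6033.
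\bibitem{Kitaev} A.~Kitaev. Fault-tolerant quantum computation by anyons. \emph{Ann. Phys.} 303:2, 2003.
\bibitem{KKR} R.~Koenig, G.~Kuperberg, and B.~Reichardt. Quantum computation with Turaev-Viro codes. \emph{Ann. Phys.} 325:2707, 2010.
\bibitem{KGP} D.~Korbany, M.~Gullans, and L.~Piroli. Long-range nonstabilizerness and phases of matter. arXiv:2502.19504.
\bibitem{KAAV} T.~Kuwahara, I.~Arad, L.~Amico, and V.~Vedral. Local reversibility and entanglement structure of many-body ground states. \emph{Quantum Sci. Technol.} 2:015005, 2017.
\bibitem{LW} M.~Levin and X.-G.~Wen. String-net condensation: A physical mechanism for topological phases. \emph{Phys. Rev. B} 71:045110, 2005.
\bibitem{LML} Y.~Li, A.~Mitra, and T.-C.~Lu. State preparation via measurement and feedback: pushing relations, state structures, and non-invertible symmetries. arXiv:2608.08821.
\bibitem{Li} Z.~Li. Explicit states with two-sided long-range magic. arXiv:2603.25023.
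\bibitem{LLY} Z.~Li, D.~Lee, and B.~Yoshida. How much entanglement is needed for topological codes and mixed states with anomalous symmetry? arXiv:2405.07970.
\bibitem{MN} C.~Moore and M.~Nilsson. Parallel quantum computation and quantum codes. \emph{SIAM J. Comput.} 31:799, 2001.
\bibitem{Parham} N.~Parham. Quantum circuit lower bounds in the magic hierarchy. arXiv:2504.19966.
\bibitem{PSC} L.~Piroli, G.~Styliaris, and J.~I.~Cirac. Quantum circuits assisted by local operations and classical communication: Transformations and phases of matter. \emph{Phys. Rev. Lett.} 127:220503, 2021.
\bibitem{RBB} R.~Raussendorf, D.~Browne, and H.~Briegel. Measurement-based quantum computation on cluster states. \emph{Phys. Rev. A} 68:022312, 2003.
\bibitem{SV} R.~Sahay and R.~Verresen. Classifying one-dimensional quantum states prepared by a single round of measurements. \emph{PRX Quantum} 6:010329, 2025.
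\bibitem{SKK} B.~Shi, K.~Kato, and I.~Kim. Fusion rules from entanglement. \emph{Ann. Phys.} 418:168164, 2020.
\bibitem{ST} G.~Styliaris and R.~Trivedi. Measurement and feedforward circuits from quantum error correcting codes. arXiv:2609.39764.
\bibitem{TVVshort} N.~Tantivasadakarn, R.~Verresen, and A.~Vishwanath. Shortest route to non-Abelian topological order on a quantum processor. \emph{Phys. Rev. Lett.} 131:060405, 2023.
\bibitem{TVV} N.~Tantivasadakarn, A.~Vishwanath, and R.~Verresen. Hierarchy of topological order from finite-depth unitaries, measurement, and feedforward. \emph{PRX Quantum} 4:020339, 2023.
\bibitem{WL} F.~Wei and Z.-W.~Liu. Long-range nonstabilizerness from quantum codes, orders, and correlations. arXiv:2503.04566.
\bibitem{ZKBV} Y.~Zhang, I.~Kim, Y.~Bao, and S.~Vijay. Extensive long-range magic in non-Abelian topological orders. arXiv:2605.15150.
\bibitem{ZNS} W.~Zi, J.~Nie, and X.~Sun. Constant-depth quantum circuits for arbitrary quantum state preparation via measurement and feedback. arXiv:2503.16208.
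\end{thebibliography}
\end{document}
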